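\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\En}{\mathcal{E}}

\begin{document}
\title{Spectral gap of the Erd\H{o}s-R\'enyi graph\\ from the expansion of connected sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ducatez and Rivier proved that if the mean degree of the Erd\H{o}s-R\'enyi graph on $N$
vertices lies between $(1+\epsilon)\frac{\log N}{t+1}$ and $(1-\epsilon)\frac{\log N}{t}$,
then its least positive Laplacian eigenvalue is $2-2\cos\frac{\pi}{2t+1}+O(1/\log N)$ with
high probability. We give a short and elementary proof, with the same error term. It rests
on a form of Cheeger's inequality in which only connected sets of more than $t$ vertices
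have to expand.
\end{abstract}

\section{Introduction}

\subsection{Introduction}

The Erd\H{o}s-R\'enyi graph with $N$ vertices and mean degree $d$ becomes connected when
$d$ crosses $\log N$. The spectral gap of its Laplacian, that is, the least positive
eigenvalue, changes its behavior at the same point. For $d=c\log N$ with $c>1$,
Kolokolnikov, Osting and von Brecht \cite{KOB} showed that the gap is asymptotically
proportional to $d$, and they studied the case $c<1$ numerically. See also
\cite[Chapter 3]{Riv} for the connected regime and \cite{HKP} for the normalized Laplacian.

Below the threshold, Ducatez and Rivier \cite{DR} found that the gap is of order one and is
set by the longest lines hanging from the giant component. Their proof approximates all the
eigenvalues up to a small multiple of $d$. It requires a bound of order $\sqrt d$ on the
norm of the centered adjacency matrix, the tree structure of the balls around vertices of
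small degree, decay estimates for eigenvectors in these balls, and two successive
perturbation arguments.

In this paper we prove their theorem on the gap without any of these steps. We write the
positive part of an eigenvector as a sum of two functions. The level sets of the first have
only large components, so Cheeger's inequality applies to it. The support of the second has
only small components, so it can be compared with a function on a line. This gives a lower
bound on the gap of an arbitrary graph, Proposition \ref{prop:gap}, whose hypotheses follow
from two union bounds in the random case. Apart from basic linear algebra and probability,
the only result used without proof is Cayley's formula: there are $k^{k-2}$ trees on $k$
labeled vertices.

Our contribution is Proposition \ref{prop:gap} and its use here; the separate ingredients
are known. The union bound over connected sets is that of Fountoulakis and Reed
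\cite[Lemma 2.2]{FR}, which we carry out with the sharp size threshold. Treating small and
large sets separately is central to their work on mixing times; see also \cite{BKW}. The
splitting is the \emph{area opening} of image analysis \cite{Vin}. The proof of Cheeger's
inequality is the usual one \cite{Dod,Alo}. The extremality of the line is a Faber-Krahn
inequality, see \cite{Fri} and \cite[Section 5]{DR}, and we prove it by rearrangement, as
is done for metric graphs in \cite{Frl}. As in \cite{DR}, the lines are found by a second
moment computation.

\subsection{Model}

The Laplacian $L=L(G)$ of a finite simple graph $G=(V,E)$ and its quadratic form are given,
for $f\in\mathbb{R}^V$, by
\[
Lf(x)=\sum_{y\colon xy\in E}\bigl(f(x)-f(y)\bigr),\qquad
\En(f)=\langle f,Lf\rangle=\sum_{xy\in E}\bigl(f(x)-f(y)\bigr)^2 .
\]
The kernel of $L$ is spanned by the indicators of the components of $G$.

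The Erd\H{o}s-R\'enyi graph $\mathbb{G}$ has vertices $1,\dots,N$, and its edges are
present independently with probability $p=d/N$, where $d=d_N$. A property holds \emph{with
high probability} if its probability tends to $1$ as $N\to\infty$.

\subsection{Main results}

Write $\lambda_2$ for the least positive eigenvalue of $L(\mathbb{G})$, and for an integer
$t\geq1$ set
\[
\mu_t=2-2\cos\Bigl(\frac{\pi}{2t+1}\Bigr)\in(0,1].
\]
The following is \cite[Theorem 1.1]{DR}, with the sign of the error added.

\begin{thm}\label{thm:main}
Fix an integer $t\geq1$ and $\epsilon>0$, and suppose that
\begin{equation}\label{eq:regime}
(1+\epsilon)\frac{\log N}{t+1}\leq d\leq(1-\epsilon)\frac{\log N}{t}.
\end{equation}
There is a constant $C=C(t,\epsilon)$ such that, with high probability,
\[
\mu_t-\frac{C}{\log N}\leq\lambda_2\leq\mu_t .
\]
\end{thm}

We check in Section \ref{sec:outlook} that $1/\log N$ is the true order of the error.

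\section{Proof of Theorem \ref{thm:main}}

\subsection{Notations}

For $S\subset V$, the boundary $\partial S$ is the set of edges with exactly one endpoint
in $S$. It is empty if and only if $S$ is a union of components of $G$. When we say that
$S$ is connected, or speak of the components of $S$, we refer to the graph induced on $S$.
We write $\{f>s\}$ for $\{x\in V\colon f(x)>s\}$ and $\|\cdot\|$ for the Euclidean norm.

\begin{defn}
A sequence $(y_1,\dots,y_t)$ of distinct vertices is a \emph{pendant line} of size $t$ if
there is a further vertex $y_{t+1}$, its \emph{anchor}, such that the edges meeting
$\{y_1,\dots,y_t\}$ are exactly $y_1y_2,\dots,y_ty_{t+1}$. Two pendant lines are
\emph{separated} if they are disjoint and no edge joins them. They may share their anchor.
\end{defn}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\tau=\tau(\epsilon)\in(0,1)$ so small that $\delta=\tau+\tau\log(1/\tau)$ satisfies
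\begin{equation}\label{eq:tau}
\delta<\tfrac14\qquad\text{and}\qquad(1+\epsilon)(1-2\delta)>1 .
\end{equation}

\begin{prop}\label{prop:proba}
Under \eqref{eq:regime}, the following hold in $\mathbb{G}$ with high probability.
\begin{enumerate}
\item\label{it:degree} All degrees are at most $3\log N$.
\item\label{it:expansion} Every connected set $S$ with $t<|S|\leq N/2$ has
$|\partial S|\geq\tau d|S|$.
\item\label{it:lines} There are two separated pendant lines of size $t$.
\end{enumerate}
\end{prop}

The next two statements are deterministic. In both, $G$ is any graph on $N$ vertices,
connected or not.

\begin{prop}\label{prop:gap}
Let $h>0$. Suppose that all degrees of $G$ are at most $\Delta$, and that
$|\partial S|\geq h|S|$ for every connected set $S$ with $t<|S|\leq N/2$. Then every
positive eigenvalue $\lambda$ of $L(G)$ satisfies
\[
\frac1\lambda\leq\frac1{\mu_t}+\frac{2\Delta}{h^2}.
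\]
\end{prop}

\begin{prop}\label{prop:line}
The number $\mu_t$ has the following two properties.
\begin{enumerate}
\item\label{it:small} If $f\geq0$ and the set $\{f>0\}$ has at most $t$ vertices and
contains no component of $G$, then $\En(f)\geq\mu_t\|f\|^2$.
\item\label{it:test} If one component of $G$ contains two separated pendant lines of size
$t$, then $L(G)$ has an eigenvalue in $(0,\mu_t]$.
\end{enumerate}
\end{prop}

Sections \ref{sec:proba}, \ref{sec:gap} and \ref{sec:line} establish these three
propositions in turn. Let us first see how they give the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume the three properties of Proposition \ref{prop:proba}. A component of $\mathbb{G}$
has empty boundary. By item \ref{it:expansion}, if it has more than $t$ vertices then it
has more than $N/2$, so there is at most one such component. Each line of item
\ref{it:lines} forms with its anchor a connected set of $t+1$ vertices. The two lines
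therefore lie in the same component, and Proposition \ref{prop:line} gives
$\lambda_2\leq\mu_t$.

Now apply Proposition \ref{prop:gap} with $\Delta=3\log N$ and $h=\tau d$. With
$\kappa=2\Delta/h^2$ we get
\[
\lambda_2\geq\frac{\mu_t}{1+\kappa\mu_t}\geq\mu_t-\kappa
\geq\mu_t-\frac{6(t+1)^2}{\tau^2\log N}.\qedhere
\]
\end{proof}

\section{Expansion and pendant lines, proof of Proposition \ref{prop:proba}}
\label{sec:proba}

Throughout this section $N$ is large in terms of $t$ and $\epsilon$.

\begin{proof}[Proof of Proposition \ref{prop:proba}, item \ref{it:degree}]
The degree $D_x$ of a vertex $x$ satisfies
$\mathbb{E}\,e^{D_x}\leq e^{(e-1)d}\leq N^{e-1}$. By Markov's inequality and a union bound,
some degree exceeds $3\log N$ with probability at most $N^{e-3}=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proba}, item \ref{it:expansion}]
A connected set has a spanning tree. By Cayley's formula and $\binom Nk\leq(eN/k)^k$, the
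expected number of connected sets of size $k$ is at most
\[
\binom Nk k^{k-2}p^{k-1}\leq\frac{N(ed)^k}{dk^2}\leq\frac N{k^2}\,e^{\delta dk}.
\]
For a fixed set $S$ of size $k$, the variable $|\partial S|$ is binomial with parameters
$k(N-k)$ and $p$, and is independent of the edges inside $S$. Markov's inequality for
$\tau^{|\partial S|}$ gives
\[
\mathbb{P}\bigl(|\partial S|\leq\tau dk\bigr)
\leq\tau^{-\tau dk}\bigl(1-(1-\tau)p\bigr)^{k(N-k)}
\leq e^{-dk(1-\delta-k/N)} .
\]
Hence item \ref{it:expansion} fails with probability at most
\[
\sum_{t<k\leq N/2}\frac N{k^2}\,e^{-d\psi(k)},\qquad
\psi(k)=k\Bigl(1-2\delta-\frac kN\Bigr).
\]
The function $\psi$ is concave and $\psi(N/2)=(\frac14-\delta)N\geq t+1\geq\psi(t+1)$, so
$\psi(k)\geq\psi(t+1)$ in every term. By \eqref{eq:regime} and \eqref{eq:tau}, the sum is
at most
\[
Ne^{-d\psi(t+1)}\leq N^{1-(1+\epsilon)(1-2\delta)+o(1)}=o(1).\qedhere
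\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proba}, item \ref{it:lines}]
Let $W=\{1,\dots,\lfloor N/2\rfloor\}$. For a sequence $y$ of $t$ distinct vertices of $W$,
let $I_y$ be the indicator that $y$ is a pendant line with its anchor outside $W$, and put
$X=\sum_yI_y$. Once the anchor is chosen, $t$ given pairs must be edges and the other
$m=tN+O(1)$ pairs meeting $y$ must not. Thus
$\mathbb{E}I_y=\lceil N/2\rceil p^t(1-p)^m$, and
\[
\mathbb{E}X=(1+o(1))\,2^{-t-1}Nd^te^{-td}\longrightarrow\infty ,
\]
since $Ne^{-td}\geq N^\epsilon$ by \eqref{eq:regime}.

If $I_y=1$, the vertices of $y$ form a component of $W$. This component determines the
sequence $y$, because it is a path and $y_t$ is its only vertex with a neighbor outside
$W$. So any two distinct lines counted by $X$ are separated. In particular $I_yI_{y'}=0$
when $y\neq y'$ share a vertex. When $y$ and $y'$ are disjoint, both events require the
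$t^2$ pairs between $y$ and $y'$ to be non-edges, and they involve no other common pair, so
$\mathbb{E}I_yI_{y'}=(1-p)^{-t^2}\,\mathbb{E}I_y\,\mathbb{E}I_{y'}$. Therefore
\[
\mathbb{E}X^2\leq\mathbb{E}X+(1-p)^{-t^2}(\mathbb{E}X)^2=(1+o(1))(\mathbb{E}X)^2 .
\]
By Chebyshev's inequality, $X\geq\frac12\mathbb{E}X\geq2$ with high probability.
\end{proof}

\section{Splitting an eigenvector, proof of Proposition \ref{prop:gap}}
\label{sec:gap}

The following lemma cuts off the peaks of a function that are at most $t$ vertices wide.
The peaks form $r$, and what lies under them is $g$.

\begin{lem}\label{lem:split}
Every function $f\geq0$ on $V$ can be written as $f=g+r$ with $g,r\geq0$, so that
\begin{enumerate}
\item[(a)] for all $s\geq0$, each component of $\{g>s\}$ has more than $t$ vertices;
\item[(b)] each component of $\{r>0\}$ has at most $t$ vertices;
\item[(c)] $\En(g)+\En(r)\leq\En(f)$.
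\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Call a set \emph{large} if it is connected and has more than $t$ vertices. Define
\[
g(x)=\max\Bigl\{\min_Sf\colon S\text{ is large and }x\in S\Bigr\},
\]
with $g(x)=0$ if no large set contains $x$. Then $0\leq g\leq f$. Put $r=f-g$.

(a) If $g(x)>s$, then $f>s$ on some large set $S$ containing $x$. By the definition of $g$,
we have $g>s$ on all of $S$.

(b) Let $S$ be large and let $x$ minimize $f$ on $S$. Then $g(x)\geq f(x)$, so $r(x)=0$.
Thus $\{r>0\}$ contains no large set.

(c) Let $xy$ be an edge with $g(x)<g(y)$, and take a large set $S\ni y$ with
$\min_Sf=g(y)$. The set $S\cup\{x\}$ is also large, so $g(x)\geq\min\{f(x),g(y)\}$. Since
$g(x)<g(y)$, this forces $g(x)=f(x)$, and hence $r(x)=0\leq r(y)$. It follows that
$(g(x)-g(y))(r(x)-r(y))\geq0$ on every edge. Expanding the squares in $\En(g+r)$ gives (c).
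\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Let $u$ be a real eigenvector for $\lambda>0$. It is orthogonal to $\ker L$, so it sums to
zero on each component of $G$. After changing its sign if needed, the set $P=\{u>0\}$ is
non-empty, has at most $N/2$ vertices, and contains no component of $G$. Let
$f=\max\{u,0\}$. For $x\in P$ we have $Lf(x)\leq Lu(x)=\lambda f(x)$, and therefore
\begin{equation}\label{eq:positive}
\En(f)\leq\lambda\|f\|^2 .
\end{equation}
Write $f=g+r$ as in Lemma \ref{lem:split}. Both $g$ and $r$ vanish outside $P$.

Let $s\geq0$. By (a), each component $S$ of $\{g>s\}$ satisfies $t<|S|\leq N/2$. The
boundary of $\{g>s\}$ is the disjoint union of the boundaries of these components, so
$|\partial\{g>s\}|\geq h|\{g>s\}|$. Cheeger's inequality, Lemma \ref{lem:cheeger}, yields
\[
\|g\|^2\leq\frac{2\Delta}{h^2}\,\En(g).
\]
By (b), item \ref{it:small} of Proposition \ref{prop:line} applies to $r1_T$ for each
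component $T$ of $\{r>0\}$. No edge meets two of these components, so
\[
\|r\|^2=\sum_T\|r1_T\|^2\leq\frac1{\mu_t}\sum_T\En(r1_T)=\frac1{\mu_t}\,\En(r).
\]
These two bounds and the Cauchy-Schwarz inequality give
\[
\|f\|^2\leq\bigl(\|g\|+\|r\|\bigr)^2
\leq\Bigl(\frac{2\Delta}{h^2}+\frac1{\mu_t}\Bigr)\bigl(\En(g)+\En(r)\bigr).
\]
By (c) and \eqref{eq:positive}, the last factor is at most $\lambda\|f\|^2$. Dividing by
$\lambda\|f\|^2$ ends the proof.
\end{proof}

\section{Spectrum of a pendant line, proof of Proposition \ref{prop:line}}
\label{sec:line}

A function with values $a_1,\dots,a_t$ along a pendant line, and zero elsewhere, has energy
\[
Q(a)=\sum_{i=1}^t(a_i-a_{i+1})^2,\qquad\text{where }a_{t+1}=0 .
\]

\begin{lem}\label{lem:Q}
The minimum of $Q$ on the unit sphere of $\mathbb{R}^t$ is $\mu_t$. It is attained at a
vector $\phi$ with positive entries.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:line}]
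For item \ref{it:small}, list the vertices of $\{f>0\}$ as $x_1,\dots,x_k$ in
non-increasing order of $f$. Put $a_i=f(x_i)$ and $S_i=\{x_1,\dots,x_i\}$ for $i\leq k$,
and $a_i=0$ for $i>k$. For each edge $xy$,
\[
|f(x)-f(y)|=\sum_{i\leq k\colon xy\in\partial S_i}(a_i-a_{i+1}).
\]
The terms are non-negative, so the square of the sum is at least the sum of the squares.
Moreover $\partial S_i\neq\emptyset$, since $S_i$ contains no component of $G$. Hence
\[
\En(f)\geq\sum_{i=1}^k|\partial S_i|\,(a_i-a_{i+1})^2\geq Q(a)\geq\mu_t\|f\|^2 .
\]

For item \ref{it:test}, let $u$ equal $\phi$ along one line, $-\phi$ along the other, and
zero elsewhere. As the lines are separated, $\En(u)=2Q(\phi)=\mu_t\|u\|^2$. As they lie in
the same component, $u$ is orthogonal to $\ker L$. The Rayleigh principle on
$(\ker L)^\perp$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
The symmetric matrix $M$ of $Q$ acts by $(Ma)_i=2a_i-a_{i-1}-a_{i+1}$, with the conventions
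$a_0=a_1$ and $a_{t+1}=0$. For $\theta=\frac{(2j-1)\pi}{2t+1}$ with $1\leq j\leq t$, the
sequence $a_i=\cos\bigl((i-\frac12)\theta\bigr)$ obeys both conventions, has $a_1\neq0$,
and satisfies $Ma=(2-2\cos\theta)a$. This gives $t$ distinct eigenvalues, hence all of
them. The smallest is $\mu_t$, for $j=1$, and in that case $a_1,\dots,a_t>0$.
\end{proof}

\section{Outlook}\label{sec:outlook}

\subsection{Order of the error}

A correction to $\mu_t$ depending on the degree of the anchor is predicted in
\cite[Section 6.1]{DR}. Extending the test function to the anchor shows that the error term
of Theorem \ref{thm:main} cannot be improved.

\begin{prop}\label{prop:sharp}
Under \eqref{eq:regime}, there is $c=c(t)>0$ such that $\lambda_2\leq\mu_t-c/\log N$ with
high probability.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Assume the properties of Proposition \ref{prop:proba}, and take a pendant line of size $t$
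with anchor $z$. Its component $H$ has more than $N/2$ vertices. Let $u$ equal $\phi$ along
the line, $b=\phi_t/(3\log N)$ at $z$, and zero elsewhere. Then $\|u\|\geq1$ and
\[
\En(u)=\mu_t-2b\phi_t+D_zb^2\leq\mu_t-\frac{\phi_t^2}{3\log N}.
\]
The projection $v$ of $u$ on $(\ker L)^\perp$ has $\En(v)=\En(u)$. Since $u$ is supported
on $t+1$ vertices of $H$,
\[
\|v\|^2=\|u\|^2-\frac1{|H|}\Bigl(\sum_xu(x)\Bigr)^2\geq1-\frac{2(t+1)}N .
\]
Thus $\lambda_2\leq\mu_t-\phi_t^2/(3\log N)+O(1/N)$.
\end{proof}

\subsection{Higher eigenvalues}

Our argument concerns the gap alone. It does not recover the description of the higher
eigenvalues in \cite[Proposition 2.5]{DR}, which is an intermediate step there, and it does
not address the Poisson statistics conjectured in \cite[Section 6.1]{DR}.

\section{Appendix}

For completeness we prove the form of Cheeger's inequality \cite{Dod,Alo} used above.

\begin{lem}\label{lem:cheeger}
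Let $h>0$ and let $G$ have degrees at most $\Delta$. If $g\geq0$ and
$|\partial\{g>s\}|\geq h|\{g>s\}|$ for all $s\geq0$, then $h^2\|g\|^2\leq2\Delta\,\En(g)$.
\end{lem}

\begin{proof}
Integrate the hypothesis against $2s\,ds$ on $[0,\infty)$ and apply the Cauchy-Schwarz
inequality:
\[
h\|g\|^2\leq\sum_{xy\in E}\bigl|g(x)^2-g(y)^2\bigr|
\leq\En(g)^{1/2}\Bigl(\sum_{xy\in E}\bigl(g(x)+g(y)\bigr)^2\Bigr)^{1/2}.
\]
The last sum is at most $2\Delta\|g\|^2$.
\end{proof}

\end{document}
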